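\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Step}{Step}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\BB}{\overline{F}_{2d}^{\,\rm BB}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
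\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Weak K-moduli vs Baily--Borel]{Non-modularity of Baily--Borel
compactifications\\ for K3 surfaces, and applications to\\ Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the dimension of the set of S-equivalence classes of Tyurin
degenerations of polarized K3 surfaces from a polygon. This bounds from below
the boundary of every weak K-moduli compactification. In particular, the
Baily--Borel compactification in any degree $2d\ge 4$ is not a weak K-moduli
space, even if Artin stacks are allowed. We also show that for every $n\ge 3$,
the boundary polarized Calabi--Yau degenerations of hypersurfaces of degree
$n+1$ in $\PP^n$ have no moduli space of S-equivalence classes.
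\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Let $F_{2d}$ be the coarse moduli space of K3 surfaces with
at worst ADE singularities and a primitive polarization of degree $2d$. We
compare two sources of compactifications of it:
\begin{enumerate}
\item\label{i:wk} weak K-moduli spaces \cite{Od21,Od22}, which come from
families of semi-log-canonical (slc) K-trivial surfaces;
\item\label{i:st} semi-toric compactifications \cite{Loo}, the smallest of
which is the Baily--Borel compactification $\BB$.
\end{enumerate}

Alexeev--Engel \cite{AE} and Odaka \cite{Od22} gave conditions under which a
space of kind \eqref{i:wk} has normalization of kind \eqref{i:st}. Odaka
conjectured that this always happens, also for Artin stacks
\cite[Conjecture 4.1]{Od22}. This paper is about the opposite direction, and
we neither use nor prove that conjecture. The first case to decide is $\BB$
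itself. It depends on no choices, and it is the model on which the Hodge line
bundle, which is the polarization coming from K-stability, is ample.

There has been good evidence that $\BB$ should be modular once positive
dimensional stabilizers are allowed. For elliptic K3 surfaces the Baily--Borel
compactification is a weak K-moduli space \cite[\S 4]{Od22}.
Ascher--Bejleri--Blum--DeVleming--Inchiostro--Liu--Wang \cite{ABB} constructed
projective moduli spaces of S-equivalence classes of Calabi--Yau degenerations
of plane curve pairs, and for sextics they obtained $\overline F_2^{\,\rm BB}$.
Blum--Liu \cite{BL} extended this to all boundary polarized Calabi--Yau surface
pairs. This covers the Baily--Borel compactifications for K3 surfaces with a
non-symplectic automorphism fixing a curve of genus at least two.

Our first theorem says that degree two is the only such case among the
$F_{2d}$. It also measures the failure at each one-dimensional boundary
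component, or \emph{$1$-cusp}, of $\BB$.

\begin{Thm}\label{thm:K3}
Let $d\ge 2$. There is no weak K-moduli Artin stack compactifying $F_{2d}$
whose good moduli space has normalization $\BB$.

More precisely, a Tyurin degeneration converging to a $1$-cusp $c$ determines a
convex polygon $\Pi$ of area $d$. If $\Pi$ has $\delta+3$ vertices, then every
weak K-moduli space has fibers of dimension at least $\delta$ over $c$. For
every $d\ge 2$ some cusp has $\delta\ge 1$, and the largest possible value
$\delta=17$ occurs for infinitely many $d$.
\end{Thm}

The definitions are in \S\ref{sec:review} and \S\ref{sec:polygon}. The number
$\delta$ is exactly the number of moduli of the Tyurin degeneration which
survive S-equivalence when its elliptic curve is fixed
(Theorem \ref{thm:polygon}).

Our second theorem concerns the program of \cite{ABB} in higher dimensions.
There it is announced that cones over principally polarized abelian surfaces
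have no moduli space of S-equivalence classes, and geometric conditions
guaranteeing such a space are asked for. We show that existence already fails
for anticanonical divisors in projective space. Let $\mathcal P_n$ be the
closure, in the stack of boundary polarized Calabi--Yau pairs, of the locus of
pairs $(\PP^n,D)$ with $D$ a smooth hypersurface of degree $n+1$.

\begin{Thm}\label{thm:Pn}
For every $n\ge3$ there is a point $\xi\in\mathcal P_n(\C)$ with the following
property. Any morphism from an open neighborhood of $\xi$ to a quasi-separated
algebraic space of finite type has a fiber which meets uncountably many
S-equivalence classes.

In particular, no such space parametrizes the S-equivalence classes in
$\mathcal P_n$, and no finite type open substack containing $\xi$ has a good
moduli space. The same holds for the seminormalization of $\mathcal P_n$.
\end{Thm}

Thus the asymptotically good moduli space which exists for plane cubics
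\cite{ABB} has no analogue for quartic surfaces, quintic threefolds, and so on.
This is compatible with the expectation of \cite{BL} that a coarser equivalence
relation has a projective moduli space.

In \S\ref{sec:review} we recall what we need from \cite{ABB}. In
\S\ref{sec:polygon} we construct an invariant of S-equivalence and prove
Theorem \ref{thm:K3}. In \S\ref{sec:nodal} we let the elliptic curve acquire a
node and prove Theorem \ref{thm:Pn}.

\section{Reviewing S-equivalence after \cite{ABB}}\label{sec:review}

A \emph{boundary polarized Calabi--Yau pair} (\emph{bpCY pair}, for short) is a
projective slc pair $(X,D)$ such that $K_X+D\sim_\Q0$ and $D$ is an ample
$\Q$-Cartier divisor. A \emph{family} of them over a reduced base is a
projective locally stable family in which $D$ is $\Q$-Cartier and relatively
ample and the log canonical class is relatively $\Q$-trivial. Over a smooth
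curve, local stability of $(\mathcal X,\mathcal D)$ means that
$(\mathcal X,\mathcal D+\mathcal X_t)$ is slc for all $t$
\cite[Theorem 2.3]{Kol23}.

A \emph{weakly special degeneration} of $(X,D)$ is the central fiber of a
$\Gm$-equivariant family over $\A^1$ with fiber $(X,D)$ over $1$. Two bpCY
pairs are \emph{S-equivalent} if they have a common weakly special
degeneration.

\begin{Thm}[{\cite[Corollary 1.2 and \S\S5--6]{ABB}}]\label{thm:ABB}
S-equivalence is an equivalence relation. If two families of bpCY pairs over a
smooth pointed curve $(C,0)$ are isomorphic over $C\setminus 0$, then their
central fibers are S-equivalent.
\end{Thm}

By a \emph{polarized K-trivial surface} we mean a projective slc surface $S$
with $K_S\sim_\Q0$ and an ample $\Q$-line bundle $L$. Families are again
locally stable, with relatively $\Q$-trivial canonical class. For these
surfaces we let S-equivalence be the equivalence relation generated by being
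the central fibers of two polarized families which agree over $C\setminus0$.
For sufficiently divisible $e$, the projective cone
\[
 C_e(S,L):=\Bigl(\Proj\bigl(\textstyle\bigoplus_k H^0(S,ekL)\bigr)[z],\
 \{z=0\}\Bigr)
\]
is a bpCY pair, and this construction works in families (cf.\
\cite[\S3.1]{Kol13}). So by Theorem \ref{thm:ABB}, \emph{S-equivalent surfaces
have S-equivalent cones for sufficiently divisible $e$.}

\begin{Def}[cf.\ \cite{Od21}, {\cite[\S4]{Od22}}]
A \emph{weak K-moduli stack} is a finite type Artin stack
$\overline{\mathcal F}$ with affine diagonal, containing the stack
$\mathcal F_{2d}$ as a dense open substack, together with a family of polarized
K-trivial surfaces extending the universal family, and with a proper good
moduli space $\overline F$ which compactifies $F_{2d}$. The \emph{fiber of
$\overline F$ over} $\beta\in\BB$ is the fiber over $\beta$ of the closure of
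$F_{2d}$ in $\overline F\times\BB$.
\end{Def}

Odaka also requires distinct points to give non-isomorphic surfaces. We do not
need this condition.

\begin{Lem}\label{lem:gms}
\begin{enumerate}
\item\label{gms1} Suppose a finite type Artin stack with a good moduli space
carries a family of bpCY pairs, or of polarized K-trivial surfaces. Then two
$\C$-points with the same image in the good moduli space have S-equivalent
fibers.
\item\label{gms2} Let $Y$ be the central fiber of a family of polarized
K-trivial surfaces which over $C\setminus0$ is given by a map to
$\mathcal F_{2d}$. Let $y\in\overline F$ be the limit of this map. Then $Y$ is
S-equivalent to the fiber at any $\C$-point of $\overline{\mathcal F}$ over $y$.
\end{enumerate}
\end{Lem}

\begin{proof}
The closures of the two points in \eqref{gms1} meet \cite[Theorem 4.16]{Alp}.
If $x'$ lies in the closure of $x$, then in a smooth chart we find a pointed
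curve with $0\mapsto x'$ which, after a finite cover and shrinking, factors
through $x$ away from $0$. Comparing with the constant family gives
\eqref{gms1}. In \eqref{gms2}, the map extends to $C\to\overline{\mathcal F}$
after a finite base change \cite[Theorem A.8]{AHH}, and we apply \eqref{gms1}.
\end{proof}

\section{Type II degenerations and weak K-moduli via polygons}
\label{sec:polygon}

A \emph{Tyurin surface} is a normal crossing union $Y=V_0\cup_EV_1$ of two
smooth rational surfaces along an elliptic curve $E$, anticanonical in both,
such that $N_{E/V_0}\otimes N_{E/V_1}\cong\cO_E$. Let $L=(L_0,L_1)$ be an ample
$\Q$-line bundle on $Y$.

Fix one component, call it $(V,L)$ for the moment, and run the MMP with scaling
of $L$. We get rational numbers $0=t_0<t_1<\dots<t_b<t_{b+1}=\tau$. At $t_j$,
for $1\le j\le b$, some disjoint $(-1)$-curves are contracted. Let $G_j$ be the
total transform of their sum on $V$. For $0\le t\le\tau$ the nef part of
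$L+tK_V=L-tE$ is
\begin{equation}\label{eq:P}
 P(t)=L-tE-\sum_{j=1}^b(t-t_j)_+\,G_j,\qquad s_+:=\max(s,0).
\end{equation}
For rational $t$ it is semiample, and it is big if $t<\tau$. Either
$P(\tau)=0$ (a \emph{del Pezzo end}), or $P(\tau)$ is a positive multiple of
the fiber class of a conic bundle (a \emph{conic end}).

Restoring the index $i=0,1$, we define for rational $x$
\[
 \cL(x):=\begin{cases}P_0(-x)|_E&(-\tau_0\le x\le0),\\
 P_1(x)|_E&(0\le x\le\tau_1),\end{cases}
 \qquad \ell(x):=\deg\cL(x).
\]
The function $\cL$, with values in $\Pic(E)_\Q$, is piecewise affine. It is
affine near $0$ by the condition on normal bundles. The function $\ell$ is
concave, and it bends at every contraction since $G_j\cdot E>0$.

\begin{Def}
The \emph{polygon} of $(Y,L)$ is $\Pi:=\{(x,y)\mid 0\le y\le\ell(x)\}$. Let
$x_0<\dots<x_\delta$ be the abscissas of its vertices off the $x$-axis, so that
$\Pi$ has $\delta+3$ vertices. Put
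\[
 u_j(Y):=\frac{\cL(x_j)}{\ell(x_j)}-\frac{\cL(x_{j-1})}{\ell(x_{j-1})}
 \in\Pic^0(E)_\Q\qquad(1\le j\le\delta).
\]
\end{Def}

The area of $\Pi$ is $L^2/2$, because $\frac{d}{dt}P(t)^2=-2P(t)\cdot E$. The
function $\ell$ is a Duistermaat--Heckman density. Functions of the same shape
appear for elliptic K3 surfaces in \cite{ABE} and \cite{PL}.

We use the following standard deformation theory, due to Friedman
\cite{Fri83,Fri84}.
\begin{enumerate}
\item[(F1)] The lattice $N:=\Pic V_0\oplus\Pic V_1$ has rank $20$. Small
deformations of $(Y,L)$ as a polarized Tyurin surface are the deformations of
$E$ and of the restriction map $r\colon N\to\Pic(E)$ which keep $r$ zero on
$\epsilon:=(E,E)$ and on a multiple of $\lambda:=(L_0,-L_1)$, up to translations
of $E$. Those with $E$ fixed form a smooth germ $\mathrm{Def}_E$ of dimension
$17$.
\item[(F2)] The Kuranishi space of $Y$ has a smooth $20$-dimensional smoothing
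component with smooth total space. Its singular fibers are the Tyurin surfaces
near $Y$, and they form a smooth divisor. A line bundle $H$ with $H^2>0$ extends
over a smooth hypersurface transverse to this divisor.
\end{enumerate}
The MMP above deforms, so $\Pi$ is constant in small deformations. After
multiplying by a fixed integer which clears denominators, the $u_j$ define a
holomorphic map $u\colon\mathrm{Def}_E\to E^\delta$.

\begin{Thm}[S-equivalence via polygons]\label{thm:polygon}
Let $(Y,L)$ be a polarized Tyurin surface.
\begin{enumerate}
\item\label{p1} If $(Y',L')$ is an S-equivalent polarized Tyurin surface, then
$E'\cong E$, and the $u_j(Y')$ span the same $\End(E)_\Q$-subspace of
$\Pic^0(E)_\Q$ as the $u_j(Y)$.
\item\label{p2} The map $u\colon\mathrm{Def}_E\to E^\delta$ is a submersion.
\item\label{p3} Surfaces in the same fiber of $u$ are S-equivalent.
\end{enumerate}
Thus each S-equivalence class in $\mathrm{Def}_E$ is a countable union of
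fibers of $u$.
\end{Thm}

We call $(Y,L)$ a \emph{model} of a $1$-cusp $c\subset\BB$ if it is the central
fiber of a polarized family over a curve, with smooth total space, whose other
fibers lie in $\mathcal F_{2d}$ and converge to a point of $c$. Then
$L=H+x(E,-E)$ with $x\in\Q$ and $H$ a line bundle extending the primitive
polarization. By (F2), small deformations of a model of $c$ are models of $c$.
The weight one part of the limit Hodge structure is $H^1(E)$, so $E$ determines
the limit point on the modular curve $c$ up to finitely many choices. Every
$1$-cusp has a model (Remark \ref{rem:model}).

\begin{Cor}\label{cor:bound}
If a $1$-cusp $c$ has a model whose polygon has $\delta+3$ vertices, then the
fiber of any weak K-moduli space $\overline F$ over any point of the closure of
$c$ has dimension at least $\delta$.
\end{Cor}

Theorem \ref{thm:K3} follows from this corollary and the next two examples. In
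both, $H$ has degree $1$ on a class in $H_2(V_0,\Z)$ orthogonal to $E$. Such a
class is represented by a cycle in $V_0\setminus E$, which deforms to nearby
fibers. So $H$ is primitive on the smoothing given by (F2), and $(Y,L)$ is a
model of a $1$-cusp.

\begin{Ex}[A trapezoid in every degree $2d\ge4$]
Take two del Pezzo surfaces of degree $1$ containing $E$ as an anticanonical
curve, with anticanonical classes $A_0,A_1$. Fix $\eta\in\Pic^0(E)$. Translating
one of the embeddings of $E$, we arrange $A_1|_E=A_0|_E+(d-1)\eta$. Blow up one
point of $E$ on each surface so that the normal bundles of $E$ become $\eta$ and
$-\eta$. On the resulting Tyurin surface put
\[
 H=(A_0,\ A_1+(d-1)E),\qquad
 L=\bigl(A_0+\tfrac12E,\ A_1+(d-\tfrac32)E\bigr).
\]
Then $H^2=2d$. Since $E$ is nef on $V_i$ and meets the only $A_i$-trivial
curve, $L$ is ample. The difference of a line of the first del Pezzo surface and
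the new exceptional curve has $H$-degree $1$. Each MMP contracts the new
exceptional curve and has a del Pezzo end. So $\Pi$ is a trapezoid of height $1$
with parallel sides $d-1$ and $d+1$. We get $\delta=1$ and $u_1=(d-1)\eta$.
\end{Ex}

\begin{Ex}[A $20$-gon]
Let each $V_i$ be the blow-up of $\PP^2$ at nine distinct points of a cubic $E$,
with line class $h$ and exceptional curves $e_j$. For an integer $a\ge28$ put
$H_i=L_i=ah-\sum_{j=1}^9je_j$. Choose the $18$ points subject to the two linear
equivalences $r(\epsilon)=r(\lambda)=0$. The class $L_i$ is the sum of $(a-27)h$
and the nef classes $3h-\sum_{j\ge k}e_j$ $(1\le k\le9)$, and it is positive on
each $e_j$. So it is ample. The same argument shows that the MMP contracts $e_j$
at $t=j$ and ends at $t=a/3$. Also $H\cdot(e_2-e_1)=1$. So $d=a^2-285$ and
$\delta=17$. This is the largest possible value, since the boundary of
$\overline F$ has dimension at most $18$.
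\end{Ex}

\begin{proof}[Proof of Corollary \ref{cor:bound}, assuming Theorem
\ref{thm:polygon}]
Let $\Phi\subset\overline F$ be the union of the fibers over the finitely many
points of $c$ which belong to $E$. It suffices to show $\dim\Phi\ge\delta$.
Indeed we may then vary $E$, and use upper semicontinuity of fiber dimension.

Choose a countable algebraically closed field $k\subset\C$ over which $E$,
$\overline{\mathcal F}$ with its family, $\overline F$ and $\Phi$ are defined.
By \eqref{p2}, the image of $u$ contains an open set. So there is a model $(Y,L)$
such that $u(Y)$ is a generic point of $E^\delta$ over $k$. A smoothing of $Y$
has a limit $y\in\Phi$. This point is defined over an algebraically closed field
$K$ with $k\subset K\subset\C$ and $\operatorname{trdeg}_kK\le\dim\Phi$. Choose
a $K$-point of $\overline{\mathcal F}$ over $y$, and let $S$ be its fiber. By
Lemma \ref{lem:gms}, $Y$ is S-equivalent to $S_\C$.

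For $\sigma\in\Aut(\C/K)$, the conjugate $Y^\sigma$ is then also S-equivalent to
$S_\C$, and hence to $Y$. By \eqref{p1}, the points $\sigma(u(Y))=u(Y^\sigma)$
lie in a countable set. A point with countable $\Aut(\C/K)$-orbit is defined
over $K$. Therefore $\delta\le\operatorname{trdeg}_kK\le\dim\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
We degenerate $Y$ to a chain of $\Gm$-surfaces over $E$, and control all further
degenerations of its cone. We use the language of torus actions of complexity
one \cite{AH}, the description of test configurations by valuations \cite{BHJ},
and degenerations by convex functions as in \cite{Ale}.

\begin{Step}[An invariant]\label{st:inv}
Let $M$ be a lattice with basis $m_1,\dots,m_s$, and let $\cA\colon M\to\Pic(E)$
be a homomorphism, represented by divisors $\cA(m)$ additive in $m$. Consider
the torus torsor and the nowhere vanishing form on it given by
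\[
 T_\cA:=\Spec_E\bigoplus_{m\in M}\cO_E(\cA(m))\chi^m,\qquad
 \Omega:=\omega_E\wedge d\log\chi^{m_1}\wedge\dots\wedge d\log\chi^{m_s},
\]
where $\omega_E\ne0$ is a regular $1$-form. Let $Q\subset M_\R$ be a
full-dimensional rational polytope on which $\cA$ is semiample, with positive
degree on the interior. Put
\[
 \Gamma_k(Q):=\bigoplus_{m\in kQ\cap M}H^0(E,\cA(m))\chi^m,\qquad
 Z(Q,\cA):=\Proj\bigoplus_{k\ge0}\Gamma_k(Q).
\]
This normal projective variety is a birational contraction of the toric bundle
over $E$ defined by $Q$. The contraction is an isomorphism on $T_\cA$, because
$\cA(m)$ is very ample for $m$ far inside $kQ$. So $\Delta:=-\dv\Omega$ is the
reduced sum of the divisors in the complement of $T_\cA$.

Call a bpCY pair $(X,D)$ \emph{elliptic} if each component $Z$ of its
normalization has the form $Z(Q,\cA)$, its boundary (conductor plus $D$) is
disjoint from $T_\cA$, and $H^0(Z,kD)=\Gamma_k(Q)$ inside $\C(Z)$ for
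sufficiently divisible $k$. That boundary is then at most $\Delta$ and
$\Q$-linearly equivalent to it, so it equals $\Delta$.

A pair $(Z(Q,\cA),\Delta)$ determines $E$ as the Albanese variety of a
resolution. It also determines the subgroup
\begin{equation}\label{eq:inv}
 \ker\bigl(\Pic^0(E)\to\Cl(Z\setminus\Delta)\bigr)=\cA(M)\cap\Pic^0(E),
\end{equation}
since $\Cl(Z\setminus\Delta)=\Pic(T_\cA)=\Pic(E)/\cA(M)$. For a pair whose
normalized components all have this form, let $I(X,D)$ be the set of isomorphism
classes of the pairs (curve, subgroup) so obtained.

\begin{Claim}\label{cl:inv}
Let $(X_0,D_0)$ be a weakly special degeneration of an elliptic pair $(X,D)$.
Then $I(X_0,D_0)$ is defined and equals $I(X,D)$. Consequently, S-equivalent
elliptic pairs have the same $I$.
\end{Claim}

\begin{proof}
Let $(\mathcal X,\mathcal D)\to\A^1_t$ be the degeneration, and let $\cZ$ be the
component of its normalization corresponding to $Z=Z(Q,\cA)$. Let $\Delta_\cZ$
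be the closure of $\Delta\times\Gm$. The pair $(\cZ,\Delta_\cZ+\cZ_0)$ is lc with
$\Q$-trivial log canonical class, and $\cZ_0$ is reduced. Hence the form
$\widetilde\Omega:=\Omega\wedge dt/t$ has divisor $-\Delta_\cZ-(1+a)\cZ_0$ for
some $a\in\Z$.

Let $\widetilde Z$ be a smooth projective toric bundle compactifying $T_\cA$. On
$\widetilde Z\times\A^1$ the form $\widetilde\Omega$ has simple poles along a
normal crossing divisor. So it has at most simple poles along all divisors over
this variety, which gives $a\le0$. By log canonicity $t^a\widetilde\Omega$ has at
most a simple pole along $\widetilde Z\times0$, which gives $a\ge0$.

Thus each component $F$ of $\cZ_0$ is an lc place of the normal crossing pair on
$\widetilde Z\times\A^1$, with $\ord_F(t)=1$. It is therefore monomial: for some
$v_F\in\Hom(M,\Z)$,
\[
 \ord_F\Bigl(\sum f_{m,j}\chi^mt^j\Bigr)=\min\{v_F(m)+j\mid f_{m,j}\ne0\}
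 \qquad(f_{m,j}\in\C(E)).
\]
Put $\psi:=\max_F(-v_F)$. The ample divisor $\mathcal D$ has no vertical
components, so for sufficiently divisible $k$,
\[
 H^0(\cZ,k\mathcal D)=\bigoplus_{m\in kQ\cap M}
 H^0(E,\cA(m))\,\chi^m\,t^{\psi(m)}\,\C[t].
\]
Reducing modulo $t$, the components of $\cZ_0$ are the varieties $Z(Q',\cA)$,
where $Q'\subset Q$ runs over the maximal domains of linearity of $\psi$. The
residue of $\widetilde\Omega$ on each is $\pm\Omega$, so its boundary is
$-\dv\Omega$ by adjunction. As $\cZ$ varies these are the normalized components
of $X_0$. The subgroup \eqref{eq:inv} does not depend on $Q'$, and the claim
follows.
\end{proof}
\end{Step}

\begin{Step}[Degenerating $Y$ to a chain]\label{st:chain}
Scaling $L$ does not change the $u_j$. So we may assume that $L$ is a line
bundle and all $t_j$, including $\tau$, are integers. Work again on one
component $(V,L)$, and put $R_k:=H^0(V,kL)$ and
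\[
 \mathrm{gr}_{k,w}:=H^0(kL-wE)/H^0(kL-(w+1)E).
\]
This is zero for $w>\tau k$. For $0\le w\le\tau k$, the divisor
$P_{k,w}:=kP(w/k)$ is integral, and $\mathrm{gr}_{k,w}$ is the image of
$H^0(V,P_{k,w})$ in $H^0(E,P_{k,w}|_E)$. If $w<\tau k$, then
$H^1(V,P_{k,w}+K_V)=0$ by Kawamata--Viehweg vanishing, so
\begin{equation}\label{eq:gr}
 \mathrm{gr}_{k,w}=H^0(E,P_{k,w}|_E).
\end{equation}
For $w=\tau k$ we get $\C$ at a del Pezzo end. At a conic end we get the sections
pulled back by the double cover $E\to\PP^1$. The map $(k,w)\mapsto P_{k,w}$ is
linear on each \emph{chamber} $t_jk\le w\le t_{j+1}k$, and the $P(t_j)$ are
semiample. So $\bigoplus\mathrm{gr}_{k,w}$ is finitely generated on each chamber.

The function $\phi(k,w):=\sum_{j=1}^{b+1}\min(w,t_jk)$ is concave. Its domains of
linearity are the chambers, and its slopes in $w$ are $b+1,b,\dots,1$. Filter
$R=\bigoplus R_k$ by
\[
 F^\mu R_k:=\{s\mid\phi(k,\ord_Es)\ge\mu\}\cup\{0\}.
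\]
The associated graded ring is $\bigoplus\mathrm{gr}_{k,w}$, with the usual
product for two bidegrees in a common chamber and with product zero otherwise.
It is finitely generated and reduced. So the Rees algebra defines a normal test
configuration $\cV\to\A^1_t$ of $(V,L)$.

The components of $\cV_0$ are the monomial valuations on $V\times\A^1$ with
weight $1$ along $V\times0$ and weight $1,\dots,b+1$ along $E\times\A^1$. They
are lc places of $(V\times\A^1,E\times\A^1+V\times0)$. Let $\mathcal E$ be the
closure of $E\times\Gm$. It follows that $(\cV,\mathcal E+\cV_0)$ is crepant
birational to that pair, hence lc with trivial log canonical class. Localizing at
$s\in R_k$ with $s|_E\ne0$ gives the chart
$\Spec\cO(V_s)[t,\,t^{-b-1}I_E]$. So $\mathcal E=E\times\A^1$, and $\cV\to\A^1$
is smooth along it.

Glue the test configurations of $V_0$ and $V_1$ along $E\times\A^1$. We obtain a
family of polarized K-trivial surfaces whose central fiber $\widehat Y$ is
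S-equivalent to $Y$. By \eqref{eq:gr}, the normalized components of $\widehat Y$
have section rings $\bigoplus H^0(E,P_{k,w}|_E)$, one for each chamber, and the
conductor lies outside the open $\Gm$-torsors. Hence $C_e(\widehat Y)$ is
elliptic. For a given chamber, $M=e\Z\oplus\Z$, the polytope is the part $k\le e$
of the chamber, and $\cA$ is the linear extension of $(k,w)\mapsto P_{k,w}|_E$.
\end{Step}

\begin{Step}[Proof of \eqref{p1}]
Each chamber lies over an interval on which $\cL$ is affine. If this interval is
contained in $[x_{j-1},x_j]$, the subgroup \eqref{eq:inv} spans $\Q u_j(Y)$.
Otherwise it lies between a del Pezzo end, where $\cL=0$, and the nearest $x_j$.
Then the subgroup spans $0$. If $Y$ and $Y'$ are S-equivalent, so are the cones
over $\widehat Y$ and $\widehat Y'$. Claim \ref{cl:inv} now shows that
$E\cong E'$, and that the nonzero lines $\Q u_j(Y)$ and $\Q u_j(Y')$ agree up to
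reindexing and automorphisms of $E$. This proves \eqref{p1}.
\end{Step}

\begin{Step}[Proof of \eqref{p2} and \eqref{p3}]
Let $W_i\subset\Pic(V_i)_\Q$ be the span of all $P_i(t)$. By \eqref{eq:P} it is
spanned by $L_i$, $E$ and the $b_i$ classes $G_j$. The $G_j$ are mutually
orthogonal, have negative square, and are orthogonal to the classes pulled back
from the last surface of the MMP. On that surface, the images of $L_i$ and $E$
are proportional exactly when the end is del Pezzo. Put $c_i=1$ for a conic end
and $c_i=0$ otherwise. Then $\dim W_i=b_i+c_i+1$.

The vectors $\epsilon$ and $\lambda$ lie in $W:=W_0\oplus W_1$ and are
independent. So
\[
 \dim W/\langle\epsilon,\lambda\rangle=b_0+b_1+c_0+c_1=\delta+1 .
\]
In this quotient $P_0(-x)$ and $P_1(x)$ join to one function of $x$. It is affine
away from the $x_j$ and vanishes at del Pezzo ends. Thus its values at
$x_0,\dots,x_\delta$ span the quotient, and so they form a basis. It follows that
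the classes $\nu_j\in W$ which define $u_j=r(\nu_j)$, together with $\epsilon$
and $\lambda$, form a basis of the kernel of the degree map $W\to\Q$.

By (F1), a tangent vector to $\mathrm{Def}_E$ is a linear form $\dot r$ on
$N_\C$ vanishing on $\epsilon$ and $\lambda$, modulo multiples of the degree.
The values $\dot r(\nu_j)$ can therefore be prescribed arbitrarily, which proves
\eqref{p2}. If they all vanish, then $\dot r|_W$ is a multiple of the degree. So
along a fiber of $u$, the restriction of $r$ to $N\cap W$ is constant up to
translation.

The ring of each chamber in Step \ref{st:chain} depends only on this
restriction. Adjacent chamber rings are glued over $E$ along their common ray,
uniquely up to a scalar. These scalars can be absorbed one at a time, since the
chambers form a chain. Thus $\widehat Y$ is constant along the fiber, which
proves \eqref{p3}.\qedhere
\end{Step}
\end{proof}

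\begin{Rem}\label{rem:model}
Every $1$-cusp has a model. By \cite{She,Fri84} it is approached by a Kulikov
degeneration with central fiber $V_0\cup_EV_1$ on which the polarization extends
to a nef line bundle $H$, say with $H_0^2>0$. Deform $(Y,H)$ to be very general.
By (F1) no $H$-trivial curve is then disjoint from $E$. So the $H$-trivial curves
on $V_0$ other than $E$ are $(-1)$-curves, and we flop them to $V_1$ until none
is left. Now $(H_0-xE,H_1+xE)$ is ample for small rational $x>0$, by Nakai's
criterion.
\end{Rem}

\begin{Ques}
Is there a weak K-moduli stack which attains the bound of Corollary
\ref{cor:bound} over all $1$-cusps at once?
\end{Ques}

\section{Allowing a nodal elliptic curve -- hypersurfaces}\label{sec:nodal}

The invariants $u_j$ move in a compact curve. We now show that they disappear
when that curve becomes nodal. A moduli space would therefore contract one fiber
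of an elliptic surface without contracting its neighbors, which is impossible.

Fix $n\ge3$. By a \emph{CY ring} we mean a three-dimensional finitely generated
positively graded Gorenstein $\C$-algebra $R$ such that $\omega_R\cong R$ as
graded modules, $\Spec R$ is slc, and $\Gm$ acts generically freely on each
component. For such $R$ put
\[
 X(R):=\bigl(\Proj R[z,x_4,\dots,x_n],\ \{zx_4\cdots x_n=0\}\bigr),\qquad
 \deg z=4,\ \deg x_i=1.
\]
For $n=3$ the only new variable is $z$.

\begin{Lem}\label{lem:CY}
In a flat family of finitely generated positively graded algebras over a smooth
variety, the CY rings form an open set. Over it, the $X(R)$ form a family of bpCY
pairs.
\end{Lem}

\begin{proof}
Being Gorenstein and slc is open in flat families \cite{Kol23}, and the
$\Gm$-action lets us test it at the vertex. The degree of a generator of
$\omega_R$ is locally constant. The dimensions of the fixed loci of the groups
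$\mu_e\subset\Gm$ are upper semicontinuous. This proves openness.

The affine cone over $X(R)$, with its boundary, is slc and has a $\Gm$-invariant
generator of its log canonical sheaf. The slice $\{g=1\}$, for $g$ homogeneous of
degree $e$, inherits such a generator, invariant under $\mu_e$. The group $\mu_e$
acts freely at the generic points of the slice and of its boundary. Since it
preserves the generator, the quotient map is unramified in codimension one away
from the double locus. So the quotient is slc, and the generator descends. These
quotients cover $X(R)$, and their formation commutes with base change.
\end{proof}

Let $E$ be a connected nodal curve with $\omega_E\cong\cO_E$, and let $A,B$ be
line bundles defined by smooth points of $E$ such that $A\otimes B$ is ample. Put
\[
 R':=\bigoplus_{i,j\ge0}R'_{ij},\quad R'_{ij}:=H^0(E,A^i\otimes B^j),
\]
\[
 \widehat R(E,A,B):=R'[x_0,x_3]\big/
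 \bigl(x_0x_3,\ \ x_0R'_{ij}\ (j>0),\ \ x_3R'_{ij}\ (i>0)\bigr),
\]
with $R'_{ij}$ in degree $i+j$ and $x_0,x_3$ in degree $1$. For smooth $E$ this
is the ring of the ruled surface $\PP(A\oplus B)$ with a cone attached along each
of its two sections.

\begin{proof}[Proof of Theorem \ref{thm:Pn}]
\setcounter{Step}{0}
\begin{Step}[A family over an elliptic surface]
Let $\mathcal E\to C$ be the Weierstrass family $y^2=x^3+x^2+t$ over a Zariski
neighborhood $C$ of $t=0$, with zero section $O$. The surface $\mathcal E$ is
smooth, and the fiber $E_0$ is nodal. Blow up the diagonal in
$\mathcal E\times_C\mathcal E$. This gives a family of curves over $\mathcal E$
with two sections in the smooth locus. The fiber over $b\in E_t$ is $(E_t,O,b)$,
unless $b$ is the node. In that case it is a cycle of two lines with one marked
point on each.

Let $A$ and $B$ be the line bundles of the two sections. They are relatively
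semiample, and $H^1(A^i\otimes B^j)=0$ on every fiber for $i,j\ge0$ not both zero.
So the rings $\widehat R_b$ of the fibers form a flat family of finitely
generated graded algebras over $\mathcal E$.
\end{Step}

\begin{Step}[The nodal fiber]
\begin{Claim}\label{cl:SR}
There is a single CY ring $R^\circ$ which is a flat $\Gm$-equivariant
degeneration of $\widehat R_b$ for every $b\in E_0$.
\end{Claim}

\begin{proof}
Let $\kappa\subset\R^3$ be the cone over a square with generators
\[
 a_0=(1,0,0),\quad a_1=(1,0,1),\quad b_0=(0,1,0),\quad b_1=(0,1,1).
\]
Suppose $b$ is a smooth point of $E_0$. Pulling sections back to the
normalization $\PP^1$ embeds $R'$ in $\C[\kappa\cap\Z^3]$. The image consists of
the elements whose restrictions to the two faces $\C[a_0,b_0]$ and $\C[a_1,b_1]$
correspond under
\[
 a_0\mapsto a_1,\qquad b_0\mapsto\mu b_1,
\]
where $\mu\in\C^*=\Pic^0(E_0)$ depends on $b$. If $b$ is the node, the same
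description holds with $\mu=1$, provided we declare the product of two monomials
on opposite sides of the diagonal $\langle a_1,b_0\rangle$ to be zero.

Take the star subdivision of $\kappa$ at $a_0+b_1=a_1+b_0$, and subdivide it
barycentrically twice. The resulting fan $\Sigma$ is unimodular and projective,
refines the diagonal, and is invariant under the reflection
$a_0\leftrightarrow a_1$, $b_0\leftrightarrow b_1$. Choose an invariant integral
convex function $\psi$ whose domains of linearity are the cones of $\Sigma$.

The ring $R'$ has a basis consisting of $1$, the monomials off the two faces, and
binomials joining the two faces. The function $\psi$ is well defined on this
basis. Multiplying each basis element by $t^\psi$ generates a Rees algebra over
$\C[t]$. Its central fiber is the subring of the Stanley--Reisner ring of
$\Sigma$ defined by the same matching condition. The two faces are disjoint away
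from $0$, so rescaling the variables on one of them removes $\mu$. The central
fiber is thus the Stanley--Reisner ring of the annulus obtained by identifying
the two faces. This annulus is a simplicial complex because we subdivided twice.

Adjoining $x_0$ and $x_3$ cones off its two boundary circles. So $\widehat R_b$
degenerates to the Stanley--Reisner ring $R^\circ$ of a triangulated $2$-sphere,
graded independently of $b$. This ring is Gorenstein with
$\omega_{R^\circ}\cong R^\circ$ \cite[\S5.6]{BH}. It is slc: it is nodal in
codimension one, and its normalization consists of copies of $\A^3$ with the
coordinate planes as conductor. The degrees of the vertices of each triangle are
coprime, by unimodularity and $\deg x_0=\deg x_3=1$. So $R^\circ$ is a CY ring.
\end{proof}

Put $\xi:=X(R^\circ)$. By Lemma \ref{lem:CY}, each $\widehat R_b$ with
$b\in E_0$ is a CY ring, and $\xi$ is a weakly special degeneration of
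$X(\widehat R_b)$. Since $\mathcal E\to C$ is proper, after shrinking $C$ we get a
family $X(\widehat R_b)$ of bpCY pairs over all of $\mathcal E$.
\end{Step}

\begin{Step}[The family lies in $\mathcal P_n$]\label{st:quartic}
Let $E=E_t$ be smooth, and let $b\in E$ not be $2$-torsion. Let $p$ be its
inverse in the group law, so that $B\cong\cO_E(2O-p)$. Write $E$ as
\[
 y^2+\alpha_1xy+\alpha_3y=x^3+\alpha_2x^2,\qquad p=(0,0),\quad\alpha_3\ne0.
\]
Then $\dv y=2p+p'-3O$ for some point $p'$. Consider the irreducible quartic
\begin{equation}\label{eq:quartic}
 q:=x_0^2x_3^2+\alpha_1x_0x_1x_2x_3+\alpha_3x_1^3x_3-x_0x_2^3
 -\alpha_2x_1^2x_2^2 .
\end{equation}
Give $x_i$ bidegree $(1,i)$, and put $R:=\C[x_0,\dots,x_3]/(q)$. The substitution
$(x_0,x_1,x_2,x_3)=s(1,v,v^2x,v^3y)$ embeds $R$ in $\C(E)[s,v]$. Checking
monomials, we find
\[
 R_{k,w}\subset H^0\bigl(E,\ wO-(w-k)_+\,p-(w-2k)_+\,p'\bigr)
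 \qquad(0\le w\le3k).
\]
For $k\ge1$ the dimensions on the right add up to
\[
 2+\sum_{0<w<3k}\min(w,k,3k-w)=2k^2+2=\dim R_k .
\]
So all these inclusions are equalities.

The divisor on the right is linear on each of the three chambers with walls
$w=k$ and $w=2k$. At $(1,0),(1,1),(1,2),(1,3)$ its classes are $0,A,B,0$. Hence
the Rees algebra $\bigoplus t^{(w-k)_++(w-2k)_+}R_{k,w}[t]$ degenerates $R$ to
$\widehat R_b$. By Lemma \ref{lem:CY}, $R$ is a CY ring and $X(\widehat R_b)$ is a
weakly special degeneration of $X(R)$.

Next, the family $\{q=tz\}\subset\PP(1^{n+1},4)\times\A^1_t$, with boundary
$\{zx_4\cdots x_n=0\}$, has central fiber $X(R)$. By inversion of adjunction its
general fiber
\begin{equation}\label{eq:pair}
 (\PP^n,\ \{q\,x_4\cdots x_n=0\})
\end{equation}
is lc. It is a limit of smooth hypersurface pairs. Since $\mathcal P_n$ is
closed, it contains $X(\widehat R_b)$ for general $b$, hence for all
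$b\in\mathcal E$, and it contains $\xi$.
\end{Step}

\begin{Step}[Conclusion]
Let $E_t$ be smooth and $b\in E_t$. The pair $X(\widehat R_b)$ is elliptic in the
sense of \S\ref{sec:polygon}, with one component for each of the three chambers.
Here $M$ is the lattice of multidegrees $(k,w,e,e_4,\dots,e_n)$ with
$k+4e+\sum e_i=0$, where $e$ and $e_i$ are the exponents of $z$ and $x_i$. The
polytope is given by $(k,w)$ lying in the chamber and $e,e_i\ge-1$, and $\cA$
depends only on $(k,w)$. The subgroup \eqref{eq:inv} is $0$ for the two outer
chambers and $\Z\cdot[b-O]$ for the middle one. By Claim \ref{cl:inv}, each
S-equivalence class contains $X(\widehat R_b)$ for only countably many
$b\in E_t$.

Now let $\mathcal U\subset\mathcal P_n$ be an open neighborhood of $\xi$, and let
$f\colon\mathcal U\to Z$ be a morphism as in the theorem. The degenerations of
Claim \ref{cl:SR} lie in $\mathcal U$. Shrinking $C$, we may therefore assume
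that the whole family over $\mathcal E$ does. We get a morphism
$g\colon\mathcal E\to Z$. The $\C$-points of $Z$ are closed, so $f$ is constant
along any weakly special degeneration. Thus $g(E_0)$ is the single point
$f(\xi)$.

Take an affine \'etale neighborhood $Z'\to Z$ of this point. The \'etale morphism
$\mathcal E\times_ZZ'\to\mathcal E$ has a section over the compact set $E_0$. The
section extends to an analytic neighborhood of $E_0$, and this neighborhood
contains $E_t$ for small $t$. As $Z'$ is affine, $g$ is constant on these $E_t$.
So a fiber of $f$ meets uncountably many S-equivalence classes.

By Lemma \ref{lem:gms}\eqref{gms1}, $f$ is not a good moduli space morphism. All
our families have smooth bases, so they lift to the seminormalization of
$\mathcal P_n$, and the same proof applies there.\qedhere
\end{Step}
\end{proof}

\begin{Ex}[Quartic surfaces]
The quartics \eqref{eq:quartic} are those with two $\widetilde E_8$ points in
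Shah's GIT compactification \cite{Sha,LO}. Suppose that $p$ has infinite order,
and that $j(E)$ avoids the finitely many values lost in shrinking $C$. By Step
\ref{st:quartic} and Claim \ref{cl:inv}, the S-equivalence class of the pair
\eqref{eq:pair} determines $(E,\Z p)$, and hence $(E,p)$, up to isomorphism. So
two such quartics give S-equivalent pairs only if they are projectively
equivalent. They have two moduli, while the Baily--Borel boundary has dimension
one.
\end{Ex}

\end{document}
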